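# Combinatorial K-matrices of affine type A without ıcrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kusano, Okado and Watanabe constructed quantum K-matrices for Kirillov–Reshetikhin modules by fusion. Using ıcrystal theory, they determined the crystal limits for the symmetric tensor representations in the quasi-split types A.1, A.3 and A.4. We give an elementary proof of their theorem by writing the quantum K-matrices in closed form. In types A.1 and A.4 the K-matrix is a change of basis between two families of products of linear forms. In type A.3 it is an explicit function of one element of $U_q(\mathfrak{sl}_2)$. The crystal limits, including their energy functions, are read off from leading terms.

## 1. The theorem

### 1.1 Setting

We follow the conventions of [KOW]. Let $n\ge3$, $m=\lfloor n/2\rfloor$ and $[a]=(q^a-q^{-a})/(q-q^{-1})$. Write $\theta(a)\in\{0,1\}$ for the parity of $a$, and $\epsilon_i$ for the standard basis of $\mathbb Z^n$.

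The algebra $\mathbf U=U_q(\widehat{\mathfrak{sl}}_n)$ has generators $E_i,F_i,K_i^{\pm1}$ ($i\in\mathbb Z/n$) and coproduct
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_i=K_i\otimes K_i.$$
The right coideal subalgebra $\mathbf U^\imath$ is generated by the elements $K_iK_{\tau(i)}^{-1}$ and
$$B_i=F_i+\varsigma_iE_{\tau(i)}K_i^{-1},$$
with the following data.

| Type | $\tau(i)$ | $\varsigma_i$ |
|---|---|---|
| A.1 | $i$ | $q^{-1}$ |
| A.3 | $-i$ | $q^{-1}$ if $\tau(i)=i$; $q$ if $n$ is odd and $i=m+1$; $1$ otherwise |
| A.4 ($n$ even) | $i+m$ | $1$ |

The module $W_s(x)$ is the space of homogeneous polynomials of degree $s$ in $t_1,\dots,t_n$ over $\mathbb C(q,x)$. Put $t_{i+n}=x^{-1}t_i$, and read subscripts of exponents modulo $n$. The action is
$$F_it^\alpha=[\alpha_i]\frac{t_{i+1}}{t_i}t^\alpha,\qquad E_it^\alpha=[\alpha_{i+1}]\frac{t_i}{t_{i+1}}t^\alpha,\qquad K_it^\alpha=q^{\alpha_i-\alpha_{i+1}}t^\alpha.$$
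The dual module $W_s^\vee(x^{-1})$ is the same space, with $E_i,F_i,K_i$ acting as $F_i,E_i,K_i^{-1}$. Let $W^*$ mean $W^\vee$ in types A.1 and A.4, and $W$ in type A.3.

Let $\mathbf A$ be the ring of rational functions of $q$ and the spectral parameters that are regular at $q=\infty$. In both modules the crystal lattice has the $\mathbf A$-basis $v_\alpha=t^\alpha/\prod_i[\alpha_i]!$. The sign $\equiv$ denotes congruence modulo $q^{-1}$ times the lattice in question.

For $M_1=W_s(x_1)$ and $M_2=W_{s'}(x_2)$, put $M_1^*=W_s^*(x_1^{-1})$ and $M_2^*=W_{s'}^*(x_2^{-1})$. The *reflection equation* for maps $\mathbb K_j:M_j\to M_j^*$ is
$$R(M_2^*,M_1^*)\,\mathbb K_2\,R(M_1^*,M_2)\,\mathbb K_1=\mathbb K_1\,R(M_2^*,M_1)\,\mathbb K_2\,R(M_1,M_2).\tag{RE}$$
Here $R(M,N):M\otimes N\to N\otimes M$ is the R-matrix, and each $\mathbb K_j$ acts on the first tensor factor.

### 1.2 Statement

**Theorem 1** ([KOW, §§4–5]). *Let $s\ge1$.*

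**(a)** *Up to a scalar, there is exactly one nonzero $\mathbf U^\imath$-linear map $\mathbb K:W_s(x)\to W_s^*(x^{-1})$.*

**(b)** *Suitably normalized, $\mathbb K$ is an isomorphism of crystal lattices, and $\mathbb Kv_\alpha\equiv x^{I(\alpha)}v_{\alpha'}$ with $\alpha'$ and $I$ as follows.*

- *Type A.1. With $p_i=\lfloor\alpha_i/2\rfloor$,*
$$\alpha'_i=\alpha_i-2p_i+2p_{i+1},\qquad I(\alpha)=2p_1.$$
- *Type A.4. With $p_i=\min(\alpha_i,\alpha_{i+m})$,*
$$\alpha'_i=\alpha_{i+m}-p_i+p_{i+1},\qquad I(\alpha)=p_1-(\alpha_{m+1}+\dots+\alpha_n).$$
- *Type A.3. Let $S$ be the maximum of*
$$S_i=(\alpha_{n-i}+\dots+\alpha_n)-(\alpha_1+\dots+\alpha_i),\qquad 0\le i\le\lfloor (n-1)/2\rfloor.$$
*Then $I(\alpha)=-2\lfloor (S+1-\theta(s))/2\rfloor$, and*
$$\alpha'=\begin{cases}\alpha& s\text{ even},\\ \alpha+\epsilon_{i+1}-\epsilon_{n-i}& s\text{ odd},\ S\text{ odd},\ i\text{ least with }S_i=S,\\ \alpha-\epsilon_{i+1}+\epsilon_{n-i}& s\text{ odd},\ S\text{ even},\ i\text{ greatest with }S_i=S.\end{cases}$$

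**(c)** *For all $s,s'$, the maps $\mathbb K$ satisfy (RE) up to a scalar. Their limits, the combinatorial K-matrices, satisfy (RE) exactly with the combinatorial R-matrices, including the powers of $x_1,x_2$.*

In the notation of [KOW], $S=\alpha_n+\gamma_1$. The two alternatives for odd $s$ are their Cases $(2i+1)$ and $(2i+2)$, whose defining inequalities compare $S_i$ with the other $S_j$.

Their other result is the fusion construction for arbitrary Kirillov–Reshetikhin modules. We state and prove it as Theorem 2 in §5. By (a), the fused K-matrix for $W_s$ is a multiple of $\mathbb K$.

### 1.3 Previous work and what is new

To my knowledge, the only previous proof of (b) is that of [KOW]. It rests on Watanabe's theory of ıcrystal bases [Wa]. For each type it proves that an ıcrystal is connected, computes one value of the K-matrix, and checks that a candidate formula commutes with every ıKashiwara operator. In type A.3 this involves a division of the crystal into $n$ regions and a commutation check with eight cases.

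Appel and Vlaar [AV] prove existence and uniqueness of trigonometric K-matrices, and the reflection equation, in great generality. Those results do not determine crystal limits. Kuniba, Okado and Yoneyama [KOYo] give a $q$-hypergeometric matrix product formula in type A.1, for different parameters and with a different limit. Other set-theoretical solutions appear in [KOYa, KO].

What is new here is the pair of closed formulas (2) and (9) for $\mathbb K$, and the resulting proof of (b). This proof is self-contained apart from elementary facts about $U_q(\mathfrak{sl}_2)$. It uses no ıcrystals, Kashiwara operators, connectedness arguments or prior existence theorem for $\mathbb K$. It also derives the formulas in (b), so they need not be known in advance. For (c) and for fusion we use, as [KOW] does, the standard properties of R-matrices.

Several ingredients have precedents.

- The pairs in §2 are suggested by the quantum dual pair $(\mathfrak{sl}_2,\mathfrak o_n)$ [NUW]. Comparing two spin modules through a third module has an analogue for the periodic Temperley–Lieb algebra [MS].
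- Lemma 3 is a small case of Howe duality of type AIII [LX]. The decomposition of tensor powers in §3.1 is known; see [SW]. We prove both directly.
- Spectral descriptions of other K-matrices appear in [KP, Ts].
- Lemma 5 uses a degeneration in the spirit of [AV]. Deducing (RE) from uniqueness is the method of [DM]. The viewpoint of §5 goes back to Cherednik [Ch].

## 2. Proof of (b) in types A.1 and A.4

We treat the two types together. Set
$$(\bar i,\rho,\ell)=(i,2,n)\ \text{ in A.1},\qquad (\bar i,\rho,\ell)=(i+m,1,m)\ \text{ in A.4}.$$
In both cases $\ell\ge2$ and $\varsigma_i=\varsigma:=q^{1-\rho}$.

Call $(\alpha_i,\alpha_{\bar i})$ the $i$-th *block* of $\alpha$, and call $\delta_i=\epsilon_i+\epsilon_{\bar i}$ a *pair*. With $p_i$ as in Theorem 1,
$$\alpha=r+\sum_{i=1}^{\ell}p_i\delta_i,\qquad r_i=\alpha_i-\rho p_i.$$
We call $r$ the *core* of $\alpha$. Up to a rotation in type A.4, the theorem says that the core stays fixed and every pair moves back by one block.

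### 2.1 The formula and its limit

For $j\equiv k\pmod{2\rho}$, let
$$\langle j,k\rangle=\prod_{h=j,\,j+2\rho,\,\dots,\,k-2\rho}(y+q^{h+1}u).$$
For $k<j$ this means $\langle k,j\rangle^{-1}$, so that $\langle j,k\rangle\langle k,l\rangle=\langle j,l\rangle$ always holds. To the $i$-th block of $\alpha$ attach
$$P_i(u,y)=\langle r_i+r_{\bar i},\ \alpha_i+\alpha_{\bar i}\rangle,$$
a product of $p_i$ linear forms.

Take new variables $y_1,\dots,y_\ell$, and put $y_{i+\ell}=x^{-\rho}y_i$. Define linear maps
$$\Phi(t^\alpha)=t^r\prod_{i=1}^\ell P_i(y_{i-1},y_i),\qquad \Psi(t^\alpha)=t^r\prod_{i=1}^\ell P_i(y_i,y_{i-1}).$$
For example, in type A.1 we have $\Phi(t_i^2)=qy_{i-1}+y_i$ and $\Psi(t_i^2)=y_{i-1}+qy_i$.

Both maps take values in the space with basis $v_r\prod_i\eta_i^{p_i}$, where $\eta_i=q^{2-\rho}y_i$ and $(r,p)$ runs over the data of all $\alpha$ of degree $s$. Give this space the lattice spanned by this basis.

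Adding $\delta_i$ to $\alpha$ multiplies $\prod_j[\alpha_j]!$ by $q^{\alpha_i+\alpha_{\bar i}+\rho-1}(1+O(q^{-1}))$. It multiplies $P_i(u,y)$ by $y+q^{\alpha_i+\alpha_{\bar i}+1}u$. Hence
$$\Phi(v_\alpha)\equiv v_r\prod_{i=1}^\ell\eta_{i-1}^{p_i}=x^{\rho p_1}v_r\prod_{i=1}^\ell\eta_i^{p_{i+1}},\qquad \Psi(v_\alpha)\equiv v_r\prod_{i=1}^\ell\eta_i^{p_i}.\tag{1}$$
In particular, $\Phi$ and $\Psi$ are isomorphisms of lattices.

Let $\sigma$ be the substitution $t_i\mapsto t_{i+1}$, $y_i\mapsto y_{i+1}$. Define
$$\boxed{\ \mathbb K=\Psi^{-1}\Phi\ \text{ in A.1},\qquad \mathbb K=\sigma^m\Psi^{-1}\Phi\ \text{ in A.4}.\ }\tag{2}$$
By (1), $\Psi^{-1}\Phi\,v_\alpha\equiv x^{\rho p_1}v_\gamma$ with $\gamma_i=r_i+\rho p_{i+1}$. This is the asserted limit in type A.1. In type A.4, $\sigma^m$ rotates $\gamma$ by $m$ places and contributes the power of $x$ with exponent $-\sum_{j>m}\gamma_j=-\sum_{j>m}\alpha_j$. This is again the asserted limit.

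### 2.2 $\mathbb K$ is $\mathbf U^\imath$-linear

Write $B_i^\vee$ for the action of $B_i$ on $W_s^\vee(x^{-1})$.

**Lemma 1.** *There is a $q$-difference operator $D$ with $\Phi B_1=D\Phi$ and $\Psi B_{\bar1}^\vee=D\Psi$.*

*Proof.* Put
$$(a,\bar a,b,\bar b)=(\alpha_1,\alpha_{\bar1},\alpha_2,\alpha_{\bar2}),\qquad (u,y,w)=(y_0,y_1,y_2),\qquad \beta=\alpha-\epsilon_1-\epsilon_{\bar2}.$$
Then
$$\begin{aligned}B_1t^\alpha&=[a]\,t^{\beta+\delta_2}+\varsigma q^{b-a}[\bar b]\,t^{\beta+\delta_1},\\ B_{\bar1}^\vee t^\alpha&=[\bar b]\,t^{\beta+\delta_1}+\varsigma q^{\bar a-\bar b}[a]\,t^{\beta+\delta_2}.\end{aligned}\tag{3}$$
The monomials on the right have the same core $\hat r$ as $\beta$, and $\hat r$ depends only on $r$.

Put $\pi_0^\pm=1$, and $\pi_j^\pm(u,y)=u+q^{\pm j}y$ for $j>0$. For a polynomial $G$ in $y_1,\dots,y_\ell$, viewed as a function of $y=y_1$, define
$$D(t^rG)=\frac{t^{\hat r}}{(q-q^{-1})y}\sum_\pm\pm\,\pi^\pm_{r_1}(u,y)\,\pi^\pm_{r_{\bar2}}(w,y)\,G(q^{\pm\rho}y).$$

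Blocks other than the first two are unchanged in (3), and their factors do not involve $y$. We omit them, and prove the first identity with $u,y,w$ independent. The second then follows by the symmetry $(a,\bar a,u)\leftrightarrow(\bar b,b,w)$. Indeed, this symmetry fixes $D$, exchanges $\Phi$ with $\Psi$, and exchanges the two lines of (3).

Let $\hat P_1,\hat P_2$ be the products attached to the first two blocks of $\beta$. If an entry of $\beta$ is $-1$, our convention makes the corresponding product the reciprocal of a linear form. We claim that
$$\begin{aligned}\pi^+_{r_1}(u,y)\,P_1(u,q^{\rho}y)&=q^{a}(y+\varsigma q^{\bar a-a}u)\,\hat P_1(u,y),\\ \pi^-_{r_1}(u,y)\,P_1(u,q^{-\rho}y)&=q^{-a}(y+\varsigma q^{a+\bar a}u)\,\hat P_1(u,y).\end{aligned}\tag{4}$$
To see this, put $\nu=r_1+r_{\bar1}$ and $N=a+\bar a$. Then
$$P_1(u,q^{\pm\rho}y)=q^{\pm(a-r_1)}\langle\nu\mp\rho,N\mp\rho\rangle,\qquad \langle j-\rho,j+\rho\rangle=y+\varsigma q^ju.$$
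Moreover:

- if $r_1=0$, then $\hat P_1=\langle\nu+\rho,N-\rho\rangle$ and $\nu=\bar a-a$;
- if $r_1>0$, then $\hat P_1=\langle\nu-\rho,N-\rho\rangle$, $\varsigma q^\nu=q^{r_1}$ and $\varsigma q^{\bar a-a}=q^{-r_1}$.

In either case the two sides of (4) agree factor by factor.

Apply (4) to the second block, with $(a,\bar a,u,y)$ replaced by $(\bar b,b,y,w)$. Since $P_2$ is homogeneous of degree $(\bar b-r_{\bar2})/\rho$, we can move the shift to its first argument. This gives
$$\pi^\pm_{r_{\bar2}}(w,y)\,P_2(q^{\pm\rho}y,w)=(w+\varsigma q^{b\pm\bar b}y)\,\hat P_2(y,w).\tag{5}$$

Now cancel $t^{\hat r}\hat P_1(u,y)\hat P_2(y,w)$ from the desired equality $D\Phi t^\alpha=\Phi B_1t^\alpha$. By (3)–(5), what remains is
$$\begin{aligned}&q^a(y+\varsigma q^{\bar a-a}u)(w+\varsigma q^{b+\bar b}y)-q^{-a}(y+\varsigma q^{a+\bar a}u)(w+\varsigma q^{b-\bar b}y)\\ &\qquad=(q-q^{-1})\,y\,\Big([a](w+\varsigma q^{b+\bar b}y)+\varsigma q^{b-a}[\bar b](y+\varsigma q^{a+\bar a}u)\Big).\end{aligned}$$
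This holds, as one sees by comparing the coefficients of $uw$, $yw$, $uy$ and $y^2$. ∎

Thus $J=\Psi^{-1}\Phi$ satisfies $JB_1=B^\vee_{\bar1}J$. Under $i\mapsto i+\ell$, both $t_it_{\bar i}$ and $y_i$ are multiplied by $x^{-\rho}$. Hence $\sigma$ commutes with $\Phi$ and $\Psi$. Conjugation by $\sigma$ raises the index of every generator by one, so $JB_i=B^\vee_{\bar i}J$ for all $i$.

The element $K_iK_{\bar i}^{-1}$ acts on $t^\alpha$ by a scalar depending only on the core, and $K_{\bar i}K_i^{-1}$ acts on the dual module by the same scalar. Since $J$ preserves cores, it intertwines these two actions as well. In type A.1 we have $\bar i=i$, and in type A.4 the factor $\sigma^m$ turns $\bar i$ back into $i$. So $\mathbb K$ is $\mathbf U^\imath$-linear. This proves (b) in these types.

## 3. Proof of (b) in type A.3

### 3.1 An operator and its eigenvectors

Let $e,f,k$ generate $U_q(\mathfrak{sl}_2)$, with coproduct as in §1.1. Put $Z_\kappa=f+q^{-1}ek^{-1}+\kappa k^{-1}$. Then
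$$\Delta Z_\kappa=Z_\kappa\otimes k^{-1}+1\otimes Z_0.\tag{6}$$

For two exponents $a,b$ of a monomial, let $(a\to b)$ be the operator that multiplies by $[a]$ and moves one unit from $a$ to $b$. A coefficient written in front of such a move is evaluated before the move.

For $1\le i\le m$, let $U_q(\mathfrak{sl}_2)$ act on the exponents $(a,b)=(\alpha_i,\alpha_{n+1-i})$ by $f=(a\to b)$, $e=(b\to a)$ and $k=q^{a-b}$. Put $d_i=a+b$. Put $c=\alpha_{m+1}$ if $n$ is odd, and $c=0$ if $n$ is even. The monomials with given $c,d_1,\dots,d_m$ span a tensor product
$$V_{d_m}\otimes\dots\otimes V_{d_1}$$
of simple modules, where $\dim V_d=d+1$. Let $Z$ be the operator on $W_s(x)$ that acts on this summand as $Z_{[c]}$.

Let $V=V_1$ have basis $v_+$ and $v_-=fv_+$. Write the tensor basis of $V^{\otimes d}$ as words in $+$ and $-$. The usual embedding $V_d\subset V^{\otimes d}$ sends $v_{(a,b)}$ to $\sum_wq^{-\operatorname{inv}(w)}w$. Here $w$ runs over the rearrangements of $+^a-^b$, and $\operatorname{inv}(w)$ counts the pairs in which a $-$ precedes a $+$. So our summand embeds in $V^{\otimes N}$, with $N=s-c$, and
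$$v_\alpha\equiv w(\alpha):=+^{\alpha_m}-^{\alpha_{n+1-m}}\ \cdots\ +^{\alpha_2}-^{\alpha_{n-1}}\ +^{\alpha_1}-^{\alpha_n}.$$
These words are distinct, so the lattice of $V^{\otimes N}$ induces the crystal lattice on the summand.

On $V$ we have $Z_\kappa v_+=q^{-1}\kappa v_++v_-$ and $Z_\kappa v_-=v_++q\kappa v_-$. Hence
$$u_j^\pm=v_+\pm q^{\pm j}v_-\quad\text{satisfies}\quad Z_{[j]}u_j^\pm=[j\pm1]u_j^\pm.$$
Consider a path $c=j_0,j_1,\dots,j_N$ with steps $\pm1$, and attach $u_j^\pm$ to each step $j\to j\pm1$. By (6), the tensor product of these vectors is an eigenvector of $Z_{[c]}$ with eigenvalue $[j_N]$.

After rescaling by a signed power of $q$,
$$u_j^\pm\equiv\begin{cases}v_-&j\ne0\text{ and the step leads away from }0,\\ v_+&j\neq0\text{ and the step leads towards }0,\\ v_+\pm v_-&j=0.\end{cases}\tag{7}$$
For each $j$, these two vectors form an $\mathbf A$-basis of the lattice of $V$. Induction on $N$ gives the following.

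**Lemma 2.** *The rescaled path vectors form an $\mathbf A$-basis of the lattice of $V^{\otimes N}$. In particular, $Z$ is diagonalizable, with eigenvalues $[j]$ where $j$ has the parity of $s$.* ∎

Define scalars $\varphi_j$, for $j$ of the parity of $s$, by
$$\varphi_{\theta(s)}=1,\qquad \frac{\varphi_{j+1}}{\varphi_{j-1}}=\frac{q^jx^{-1}-q^{-j}x}{q^jx-q^{-j}x^{-1}}.\tag{8}$$
Then define
$$\boxed{\ \mathbb K=\varphi_j\ \text{ on the }[j]\text{-eigenspace of }Z.\ }\tag{9}$$

### 3.2 $\mathbb K$ is $\mathbf U^\imath$-linear

The elements $K_iK_{\tau(i)}^{-1}$ act by scalars on each summand, so they commute with $\mathbb K$. The next two lemmas deal with the $B_i$.

**Lemma 3.** *$Z$ commutes with $B_i$ for $i\ne0$.*

*Proof.* First let $1\le i<m$, and put $(a,b,a',b')=(\alpha_i,\alpha_{n+1-i},\alpha_{i+1},\alpha_{n-i})$. On these four exponents, that is, on two adjacent tensor factors,
$$\begin{aligned}B_i&=(a\to a')+q^{a'-a}(b\to b'),& f&=(a\to b)+q^{b-a}(a'\to b'),\\ B_{n-i}&=(b'\to b)+q^{b-b'}(a'\to a),& e&=(b'\to a')+q^{a'-b'}(b\to a).\end{aligned}$$
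Both $B_i$ and $B_{n-i}$ commute with $k$. The symmetry $a\leftrightarrow b'$, $b\leftrightarrow a'$ exchanges the two rows. So it suffices to show that $B_i$ commutes with $e$ and $f$.

If $n$ is even, the remaining generator $B_m$ is $Z_0$ acting on the first factor. It commutes with $Z$ by (6).

If $n$ is odd, put $(a,c,b)=(\alpha_m,\alpha_{m+1},\alpha_{m+2})$. By (6), it suffices to show that
$$B_m=(a\to c)+q^{c-a}(b\to c)\quad\text{and}\quad B_{m+1}=(c\to b)+q^{1+b-c}(c\to a)$$
commute with $Y=(a\to b)+q^{b-a-1}(b\to a)+q^{b-a}[c]$.

Expand these four commutators on a monomial. Products of two moves with the same source or the same target cancel in pairs. The remaining terms are:

| Commutator | Net move | Coefficient |
|---|---|---|
| $[f,B_i]$ | $a$ to $b'$ | $q^{-a}[a]\,\Gamma_+(b,a')$ |
| $[e,B_i]$ | $b$ to $a'$ | $q^{a'}[b]\,\Gamma_-(a,b')$ |
| $[Y,B_m]$ | $a$ to $c$ | $q^{-a}[a]\,\Gamma_+(b,c)$ |
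| $[Y,B_m]$ | $b$ to $c$ | $q^{b+c-a-1}[b]\,\Gamma_-(a,c)$ |
| $[Y,B_{m+1}]$ | $c$ to $a$ | $q^{b-a-c}[c]\,\Gamma_+(c-1,b)$ |
| $[Y,B_{m+1}]$ | $c$ to $b$ | $q^{b}[c]\,\Gamma_-(c-1,a)$ |

Here
$$\begin{aligned}\Gamma_+(u,v)&=q^u(q[v+1]-[v])-q^v(q[u+1]-[u]),\\ \Gamma_-(u,v)&=q^{-u}([v+1]-q[v])-q^{-v}([u+1]-q[u]).\end{aligned}$$
Both vanish, since $q[v+1]-[v]=q^{v+1}$ and $[v+1]-q[v]=q^{-v}$. ∎

**Lemma 4.** *Let $B_0(x)$ be the action of $B_0$ on $W_s(x)$. Then $\mathbb KB_0(x)=B_0(x^{-1})\mathbb K$.*

*Proof.* In this proof $e,f,k$ act only on the last factor, that is, on $(\alpha_1,\alpha_n)$. Put $g=q^{-1}fk$. Then
$$B_0(x)=x^{-1}e+xg,\qquad Z=f+q^{-1}ek^{-1}+Z'k^{-1},$$
where $Z'$ involves only the other variables, by (6). The relations of $U_q(\mathfrak{sl}_2)$ give
$$Zk=qg+q^{-1}e+Z',\qquad kZ=q^{-1}g+qe+Z',$$
$$qZe-q^{-1}eZ=qfe-q^{-1}ef=C-\frac{[2]\,k}{q-q^{-1}},$$
where $C$ is a multiple of the Casimir element. Both $C$ and $Z'$ commute with $Z$.

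For an operator $X$, write $X_{lj}$ for its block from the $[j]$-eigenspace of $Z$ to the $[l]$-eigenspace. Subtracting the first two relations gives $e_{jj}=g_{jj}$. So the diagonal blocks of $B_0(x)$ are invariant under $x\mapsto x^{-1}$.

For $l\ne j$, put $\lambda=q[j]-q^{-1}[l]$ and $\mu=q[l]-q^{-1}[j]$. The three relations give
$$e_{lj}=\frac{\lambda\,k_{lj}}{q^2-q^{-2}},\qquad g_{lj}=\frac{\mu\,k_{lj}}{q^2-q^{-2}},\qquad (\lambda\mu+[2]^2)\,k_{lj}=0.$$
For $l=j+2$ we have $(\lambda,\mu)=[2]\,(-q^{-j-1},q^{j+1})$, and exchanging $j$ with $l$ exchanges $\lambda$ with $\mu$. Thus the quadratic $\lambda\mu+[2]^2$ in $[l]$ has the roots $[j\pm2]$. The only off-diagonal blocks of $B_0(x)$ are therefore
$$B_0(x)_{j\pm1,\,j\mp1}=\frac{q^jx^{\pm1}-q^{-j}x^{\mp1}}{q-q^{-1}}\;k_{j\pm1,\,j\mp1}.$$
For either sign, the required identity on this block is exactly (8). ∎

### 3.3 The limit

As $q\to\infty$, the ratio in (8) tends to $x^{-2}$ for $j>0$ and to $x^2$ for $j<0$. It equals $-1$ for $j=0$. Hence
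$$\varphi_j\equiv x^{-|j|}\quad(s\text{ even}),\qquad \varphi_j\equiv\operatorname{sgn}(j)\,x^{1-|j|}\quad(s\text{ odd}).$$
By Lemma 2, $\mathbb K$ is an automorphism of the lattice.

Read the word $w(\alpha)$ from left to right as a walk starting at height $c$. A letter $-$ changes the height $h$ to $h+1$, and a letter $+$ changes it to $|h-1|$. Let $H$ be the final height.

Consider the paths whose absolute values are this walk. By (7), their vectors reduce to $w(\alpha)$ with each letter read at height $0$ replaced by $v_+\pm v_-$, and all choices of signs occur. So $w(\alpha)$ is congruent to a linear combination of these vectors. Each such path ends at $\pm H$, the sign being the last one chosen, or $+$ if there was no choice. The map $v_+\pm v_-\mapsto\pm(v_+\pm v_-)$ exchanges $v_+$ and $v_-$. We conclude:

> Modulo $q^{-1}$, the map $\mathbb K$ multiplies $w(\alpha)$ by $x^{\theta(s)-H}$. If $s$ is odd, it also flips the last letter read at height $0$, if there is one.

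It remains to express this rule through the $S_i$. Prefix $-^c$ to $w(\alpha)$, so that the walk becomes $0=h_0,\dots,h_s=H$. Note that $H$ has the parity of $s$. Let $L_t$ be the number of letters $-$ minus the number of letters $+$ after position $t$. Then $S_i$ is the value of $L$ just before the run $-^{\alpha_{n-i}}$, and $\max_tL_t=S$.

Let $z$ be the last time with $h_z=0$. Reflection at $0$ only raises the walk, so $L_t-L_z\le h_z-h_t\le0$ for $t\le z$. For $t>z$ no reflection remains, so $L_t=H-h_t\le H-1$, with equality at $t=z+1$. There are three possibilities.

1. $z=s$. Then $s$ is even and $S=H=0$.
2. Letter $z+1$ is $-$. Then $S=L_z=H$, and $z$ is the last maximum point of $L$. So this letter begins the run $-^{\alpha_{n-i}}$, where $i$ is least with $S_i=S$.
3. Letter $z+1$ is $+$. Then $S=L_{z+1}=H-1$, and $z+1$ is the first maximum point of $L$. So this letter ends the run $+^{\alpha_{i+1}}$, where $i$ is greatest with $S_i=S$.

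In every case $H=S+\theta(S+s)$, so $\theta(s)-H=I(\alpha)$.

For odd $s$, possibilities 2 and 3 occur for odd and even $S$ respectively, and flipping letter $z+1$ produces $w(\alpha')$. If that letter belongs to the prefix, nothing is flipped. This also agrees with the theorem, because then $n=2m+1$, $i=m$ and $\epsilon_{i+1}=\epsilon_{n-i}$. The proof of (b) is complete.

## 4. Proof of (a) and (c)

Let $M$ be a finite-dimensional $\mathbf U$-module over a field $\Bbbk\supset\mathbb C(q)$, graded by weights $\alpha\in\mathbb Z^n$ in the same way as $W_s$. For a new indeterminate $x$, let $M(x)$ be obtained by replacing $E_0,F_0$ with $xE_0,x^{-1}F_0$.

**Lemma 5.** *If $\operatorname{End}_{\mathbf U}M=\Bbbk$, then $\operatorname{End}_{\mathbf U^\imath}M(x)=\Bbbk(x)$.*

*Proof.* Extend scalars by $x=\zeta^n$, and conjugate by the operator acting on weight $\alpha$ as $\zeta^{-\sum_jj\alpha_j}$. Then $\zeta B_i$ becomes $F_i+\zeta^2\varsigma_iE_{\tau(i)}K_i^{-1}$, where the generators now act as on $M$. The solution space of a linear system can only grow in dimension under the specialization $\zeta=0$. So it suffices to show that any $T\in\operatorname{End}_\Bbbk M$ commuting with all $F_i$ is $\mathbf U$-linear.

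We may assume that $T\neq0$ has a weight $\mu$. In the finite-dimensional adjoint module $\operatorname{End}_\Bbbk M$ we have $F_i\cdot T=(F_iT-TF_i)K_i=0$. By $\mathfrak{sl}_2$-theory, $\mu_i-\mu_{i+1}\le0$ for all $i\in\mathbb Z/n$. These numbers sum to zero, so all of them vanish. A lowest weight vector of weight zero in a finite-dimensional module is invariant. Thus $T$ is $\mathbf U$-linear. ∎

The module $W_s$ is absolutely simple, and we have constructed an invertible intertwiner. So Lemma 5 proves (a).

For (c) we use the following standard facts about R-matrices; see [KMN, Ka], and [NY, KOYa] for the formulas. Let $M,N$ be symmetric tensor modules or their duals, with independent spectral parameters $x_1,x_2$.

- $\operatorname{End}_{\mathbf U}(M\otimes N)$ consists of scalars.
- The $\mathbf U$-linear map $R(M,N)$ can be normalized to be an isomorphism of crystal lattices. Its limit, the combinatorial R-matrix, sends $v_\alpha\otimes v_\beta$ to $(x_2/x_1)^{\mathcal E}$ times a basis vector.
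- The energy $\mathcal E$ is $Q(\alpha,\beta)$ on $W\otimes W$, $Q(\beta,\alpha)$ on $W^\vee\otimes W^\vee$, and $\min(\alpha_1,\beta_1)$ on $W^\vee\otimes W$, where
$$Q(\alpha,\beta)=\min_{1\le k\le n}\Big(\sum_{j>k}\alpha_j+\sum_{j<k}\beta_j\Big).$$

Since $\mathbf U^\imath$ is a right coideal, both sides of (RE) are $\mathbf U^\imath$-linear isomorphisms. By Lemma 5 for $M=W_s(1)\otimes W_{s'}(x_2/x_1)$, they differ by a scalar.

By (b), each side reduces to a permutation matrix with its ones replaced by Laurent monomials in $x_1,x_2$. So the scalar reduces to a monomial $\xi$. The product of all nonzero entries is multiplicative on such matrices, and we compare its values on the two sides.

The K-matrices contribute equally. The R-matrices on each side contribute a power of $x_2/x_1$ and a power of $x_1x_2$, whose exponents are the sums of the energies over all $(\alpha,\beta)$. These sums agree on the two sides, because $\min(\alpha_1,\beta_1)$ is symmetric, and reversing the coordinates of $\alpha$ and $\beta$ turns $Q(\alpha,\beta)$ into $Q(\beta,\alpha)$. Hence a positive power of $\xi$ is $1$, so $\xi=1$. This proves Theorem 1. ∎

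## 5. Fusion

Now let $\mathbf U$ be any quantum affine algebra and $\mathbf U^\imath$ a right coideal subalgebra. Let $W$ be the fundamental module of a node $r$, with deformation parameter $q_r$. As in [KOW, §2.3], the Kirillov–Reshetikhin module $W_s(x)$ is the image of the order-reversing product of R-matrices
$$R_s:W(q_r^{s-1}x)\otimes\dots\otimes W(q_r^{1-s}x)\longrightarrow W(q_r^{1-s}x)\otimes\dots\otimes W(q_r^{s-1}x).$$
Likewise, $W_s^*(x^{-1})$ is the image of a map $R_s^*$.

Given $\mathbb K_W:W(x)\to W^*(x^{-1})$, define the fused map $\mathbb K_{W_s}$ on the target of $R_s$ as follows. For $j=1,\dots,s$ in turn, move the $j$-th factor to the front by R-matrices and apply $\mathbb K_W$ to it.

**Theorem 2** ([KOW, §2.5]). *Suppose that fundamental modules $W,W'$ have invertible $\mathbf U^\imath$-linear K-matrices, and that (RE) holds for each ordered pair from $\{W,W'\}$. Then $\mathbb K_{W_s}$ restricts to a $\mathbf U^\imath$-linear isomorphism $W_s(x)\to W_s^*(x^{-1})$. Moreover, $\mathbb K_{W_s}$ and $\mathbb K_{W'_{s'}}$ satisfy (RE) with the fused R-matrices.*

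*Proof.* Take $N$ fundamental factors with independent spectral parameters. To a reduced word in the group of signed permutations of $N$ letters, attach a composite map: adjacent transpositions act by R-matrices, and the sign change in the first position acts by a K-matrix. In a reduced word each factor is reflected at most once, so this is defined.

The braid relations hold by the Yang–Baxter equation, by (RE), and because operators on disjoint factors commute. By Matsumoto's theorem, any two reduced words of an element $w$ are related by braid relations. So the map $T_w$ depends only on $w$.

Let $\omega_s$ be the reversal of $s$ letters. Recall that $\operatorname{length}(-w)=N^2-\operatorname{length}(w)$. The word defining $\mathbb K_{W_s}$ represents $-\omega_s$ and has $\binom{s+1}2=s^2-\binom s2$ letters, so it is reduced. Lengths add in both factorizations $-1=(-\omega_s)\omega_s=\omega_s(-\omega_s)$. Therefore
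$$\mathbb K_{W_s}R_s=R_s^*\,\mathbb K',$$
where $\mathbb K'$ is $T_{-\omega_s}$ on the source of $R_s$.

The specialization of the spectral parameters here is legitimate. Every R-matrix involved either occurs in the definition of $R_s$ or $R_s^*$, or has a generic parameter ratio. Only the latter kind occurs in $\mathbb K_{W_s}$ and $\mathbb K'$, so these maps are invertible. Taking images proves the first assertion.

Finally take $N=s+s'$. A fused R-matrix is the product of the $ss'$ R-matrices that exchange the two groups of factors. So both sides of the fused equation (RE) are words for $-(\omega_s\times\omega_{s'})$ with
$$\binom{s+1}2+\binom{s'+1}2+2ss'=N^2-\binom s2-\binom{s'}2$$
letters. Both words are reduced, and hence the two maps are equal. ∎
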